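\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\ep}{\varepsilon}

\title{Permanent Vacuum and a Sharp Criterion for the Vanishing of Vacuum in the Multi-Dimensional Degenerate Compressible Navier--Stokes Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In one dimension, the vacuum of a finite-entropy solution of the degenerate compressible Navier--Stokes equations disappears in finite time. We show that this is false in dimensions $N=2,3$, and we determine exactly when it holds for a class of large spherically symmetric data. For the Bresch--Desjardins viscosities $\mu=\rho^\alpha$, $\lambda=(\alpha-1)\rho^\alpha$, we construct global weak solutions with bounded density. Their vacuum vanishes in finite time if and only if one explicit integral of the initial density converges, whatever the initial velocity. A central cavity at whose edge the density vanishes to order $k$ is filled in finite time if and only if $k>k_*=(N-1)/(N\alpha-N+1)$. For $k<k_*$ its edge sharpens into an interface and its radius decays exponentially, at exactly the rate of a bubble in an incompressible viscous liquid. In particular, in the viscous shallow water equations a circular dry spot with a transversal shoreline is never flooded.
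\end{abstract}

\section{Introduction and main results}

Let $\Omega$ be the unit ball of $\mathbb R^N$, $N=2,3$. We study the barotropic system
\begin{equation}\label{ns}
\begin{cases}
\rho_t+\dv(\rho\bu)=0,\\
(\rho\bu)_t+\dv(\rho\bu\otimes\bu)+\nabla P=\dv(\rho^\alpha\mathbb D\bu)+(\alpha-1)\nabla(\rho^\alpha\dv\bu),
\end{cases}
\end{equation}
where $P=\rho^\gamma$ and $\mathbb D\bu=\frac12(\nabla\bu+\nabla\bu^T)$. The boundary and initial conditions are
\begin{equation}\label{data}
\rho\bu=0\ \text{ on }\partial\Omega,\qquad (\rho,\rho\bu)|_{t=0}=\Big(\rho_0(r),\ \rho_0(r)u_0(r)\frac xr\Big),\quad r=|x|.
\end{equation}
The viscous shallow water equations are the case $N=2$, $\alpha=1$, $\gamma=2$.

The viscosities in \eqref{ns} satisfy the relation of Bresch--Desjardins \cite{BD}, whose entropy (the BD entropy) controls $\nabla\rho^{\alpha-1/2}$ in $L^2$. Mellet--Vasseur \cite{MV} proved the stability of weak solutions. Global weak solutions with vacuum were constructed by Guo--Jiu--Xin \cite{GJX} under spherical symmetry, and by Li--Xin \cite{LX} and Vasseur--Yu \cite{VY} without symmetry. For large radial data with positive density, global classical solutions are now known; see \cite{CZZ,HMZ,LL} and, for the optimal lower bound on $\alpha$, Huang--Meng \cite{HM}.

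What happens to an initial vacuum? In one dimension, Li--Li--Xin \cite{LLX} discovered that it must vanish in finite time; see Jiu--Xin \cite{JX} for the whole line. The Lagrangian structure of radial solutions was studied by Guo--Li--Xin \cite{GLX}. Huang--Meng--Zhang \cite{HMZ} obtained vanishing of vacuum for a class of radial solutions in two and three dimensions. Lei--Liang \cite{LL} extended this to a much larger range of exponents, under the hypothesis
\begin{equation}\label{LLhyp}
\nabla\rho_0^{\alpha-1+1/s}\in L^s\quad\text{for some }s>N.
\end{equation}
In one dimension the BD entropy already gives such a bound. For $N\ge2$ it does not, and these works leave open whether an extra hypothesis is really needed.

We show that it is, and we find the necessary and sufficient condition. To our knowledge, the solutions below are the first solutions of \eqref{ns} that relax to a positive equilibrium while keeping a vacuum for all time.

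We first fix the assumptions and notation. Throughout,
\begin{equation}\label{range}
\begin{cases}
\frac12<\alpha\le1,\quad \gamma>1&\text{if }N=2,\\
7-2\sqrt{10}<\alpha\le1,\quad 1<\gamma\le6\alpha-3&\text{if }N=3.
\end{cases}
\end{equation}
We fix exponents $p$ and $q$ with
\begin{equation}\label{pq}
N<p\le4,\qquad (N-1)(1-\alpha)^2p^2<4\alpha(p-1)\big[1-(N-1)(1-\alpha)\big],\qquad \frac p{p-1}<q\le2.
\end{equation}
By \eqref{range}, every $p>N$ close to $N$ is admissible. If $\alpha=1$, so is $p=4$.

Write $f^\pm=\max\{\pm f,0\}$, and set
\[
m_0(r)=\int_0^r\rho_0s^{N-1}ds,\qquad M=m_0(1),\qquad \bar\rho=NM,\qquad z_0=\frac{\partial_r\rho_0^\alpha}{\rho_0}\ \text{ on }\{\rho_0>0\}.
\]
Thus $\bar\rho$ is the mean density. The decisive quantities are
\begin{equation}\label{I}
I_\pm=\int_0^1\big(\partial_r\rho_0^\alpha\big)^\pm\,\frac{r^{N-1}}{m_0(r)^{(N-1)/N}}\,dr,
\end{equation}
where the integrand is zero on $\{\rho_0=0\}$. We assume that $\rho_0\ge0$ is bounded, that $M>0$, that $\rho_0^\alpha$ is locally absolutely continuous on $(0,1]$, and that
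\begin{equation}\label{H}
\int_0^1\rho_0\Big(|u_0|^p+|z_0|^q+(z_0^-)^2\Big)r^{N-1}dr<\infty,\qquad I_-<\infty .
\end{equation}
The BD entropy is finite when \eqref{H} holds with $q=2$. The condition on $I_-$ restricts only the \emph{decrease} of the density away from the center. Nothing is assumed about $I_+$.

\begin{definition}
A pair $(\rho,\bu)$ is a global weak solution of \eqref{ns}--\eqref{data} if the following hold.
\begin{itemize}
\item $\rho\ge0$ is bounded and continuous on $\overline\Omega\times[0,\infty)$, $\sqrt\rho\,\bu\in L^\infty(0,\infty;L^2)$, and $(1+|\bu|)|\nabla\rho^\alpha|\in L^\infty(0,\infty;L^1)$.
\item The mass equation and its initial condition hold for test functions in $C_c^\infty(\overline\Omega\times[0,\infty))$.
\item The momentum equation and its initial condition hold for test functions in $C_c^\infty(\Omega\times[0,\infty))$, with the convention
$\rho^\alpha\nabla\bu:=\nabla(\rho^\alpha\bu)-\bu\otimes\nabla\rho^\alpha$.
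\end{itemize}
\end{definition}

For finite BD entropy this is the formulation used in \cite{LL}. Our first theorem provides the solutions.

\begin{theorem}\label{th1}
Assume \eqref{range}, \eqref{pq} and \eqref{H}. Then \eqref{ns}--\eqref{data} has a global spherically symmetric weak solution which is a limit of classical solutions with positive density. It satisfies
\begin{equation}\label{conv}
\lim_{t\to\infty}\ \sup_{\delta\le|x|\le1}|\rho(x,t)-\bar\rho|=0\qquad\text{for every }\delta>0.
\end{equation}
If $q=2$, then also $\nabla\rho^{\alpha-1/2}\in L^\infty(0,\infty;L^2)$ and $\nabla\rho^{(\gamma+\alpha-1)/2}\in L^2(0,\infty;L^2)$.
\end{theorem}

The next two theorems apply to every solution obtained in Section 5, for any choice of approximate data satisfying \eqref{app} and any subsequence.

\begin{theorem}[Sharp criterion]\label{th2}
Under the hypotheses of Theorem \ref{th1}, the vacuum vanishes in finite time if and only if $I_+<\infty$. More precisely:
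\begin{enumerate}
\item[(i)] If $I_+<\infty$, then $\rho(\cdot,t)\to\bar\rho$ uniformly on $\overline\Omega$. Hence $\rho\ge\bar\rho/2$ after a finite time.
\item[(ii)] If $I_+=\infty$, then $\rho(0,t)=0$ for every $t\ge0$.
\end{enumerate}
\end{theorem}

We now describe the evolution of a cavity. Let $0<R_0<1$. Suppose that $\rho_0$ is continuous, vanishes on $[0,R_0]$, and is positive and $C^1$ on $(R_0,1]$, with
\begin{equation}\label{edge}
C^{-1}(r-R_0)^{k-1}\le\rho_0'(r)\le C(r-R_0)^{k-1}\quad\text{near }R_0,\qquad k>\frac1{p\alpha-1}.
\end{equation}
Let $u_0$ be any bounded function. Then \eqref{H} holds for a suitable $q$. Let $R(t)$ be the radius of the largest ball about the origin on which $\rho(\cdot,t)=0$, and put
\[
k_*=\frac{N-1}{N\alpha-N+1},\qquad \Lambda=\frac{\bar\rho^{\,\gamma-\alpha}}{N-1}.
\]

\begin{theorem}[Collapse of a cavity]\label{th3}
Assume \eqref{range}, \eqref{pq} and \eqref{edge}.
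\begin{enumerate}
\item[(i)] If $k>k_*$, the cavity is filled in finite time.
\item[(ii)] If $k\le k_*$, the cavity is never filled: there are $c,C>0$ with $ce^{-Ct}\le R(t)\le Ce^{-ct}$ for all $t\ge0$.
\item[(iii)] If $k<k_*$, then for all $s\in\mathbb R$ and $\ep>0$,
\begin{equation}\label{rate}
\lim_{t\to\infty}\frac{\log R(t)}t=-\Lambda,\qquad \lim_{t\to\infty}\frac{R(t+s)}{R(t)}=e^{-\Lambda s},
\end{equation}
\begin{equation}\label{profile}
\lim_{t\to\infty}\ \sup_{(1+\ep)R(t)\le|x|\le1}|\rho(x,t)-\bar\rho|=0 .
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}
In the mass variable $m=m_0(r)$ we have $I_\pm=\int_0^Mz_0^\pm m^{1/N-1}dm$, while \eqref{LLhyp} says that $z_0\in L^s(dm)$. So \eqref{LLhyp} implies $I_\pm<\infty$, and Theorem \ref{th2}(i) contains the vanishing theorem of \cite{LL} for the ball in the range \eqref{range}.

The exponent $s>N$ cannot be lowered to $N$. Indeed, let
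\[
\rho_0^{\alpha-1+1/N}=d^{1-1/N}/|\log d|\quad\text{for small }d=r-R_0>0 .
\]
Then $z_0\asymp m^{-1/N}/|\log m|$, so $z_0\in L^N(dm)$ and $I_+=\infty$. These data have finite energy and finite BD entropy. Thus the theorem of Li--Li--Xin fails in both two and three dimensions.
\end{remark}

\begin{remark}
Permanent cavities do not require exotic data. For $\alpha=1$ we have $k_*=N-1$, which gives the following examples.
\begin{enumerate}
\item[(a)] In three dimensions, $\rho_0=[(r-R_0)^+]^2$ has a Lipschitz square root, and its cavity never closes.
\item[(b)] In three dimensions, a cavity with a physical vacuum boundary, $k=1/(\gamma-1)$, closes in finite time if and only if $\gamma<3/2$. It closes for $\gamma=7/5$ and never closes for $\gamma=5/3$.
\item[(c)] In the shallow water equations, a dry disc with a transversal shoreline ($k=1$) is never flooded.
\end{enumerate}
The data in (c) have infinite BD entropy, which is why we allow $q<2$. For $\alpha<1$ the data can be much smoother. For example, $k_*=8$ when $N=3$ and $\alpha=3/4$.
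\end{remark}

\begin{remark}
For an empty bubble in an incompressible liquid with ambient pressure $P$ and viscous stress $\mu\mathbb D\bu$, the balance of normal stress without inertia reads $\dot R/R=-P/((N-1)\mu)$. This is the viscous regime of Rayleigh's problem \cite{Ray}, which Zababakhin \cite{Zab} showed to occur below a critical Reynolds number. The rate $\Lambda$ is exactly this rate, and \eqref{profile} is the corresponding density profile. In our setting the regime is reached for initial velocities of any size, even though the viscosity vanishes at the edge of the cavity.
\end{remark}

\begin{remark}
The results are confined to spherical symmetry and to the range \eqref{range}. We do not prove uniqueness of weak solutions. We also do not decide whether vacuum vanishes for non-symmetric data satisfying \eqref{LLhyp}.
\end{remark}

Let us explain the proof. The effective velocity $w=u+\rho^{-1}\partial_r\rho^\alpha$ relaxes towards $u$ along particle paths at the rate $\frac\gamma\alpha\rho^{\gamma-\alpha}$. Earlier proofs of vanishing estimate $w$ in $L^s$ with $s>N$. We instead subtract the contribution of the initial density gradient, which is explicit, and estimate only the remainder. In the mass coordinate $m$, with $X$ the particle radius and $h=\rho^\alpha$, this gives
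\begin{equation}\label{key0}
X^{N-1}\partial_mh=z_0(m)\exp\Big(-\frac\gamma\alpha\int_0^t\rho^{\gamma-\alpha}ds\Big)+g,\qquad \sup_{t\ge0}\|g(t)\|_{L^p(dm)}\le C .
\end{equation}
Since $p>N$, the remainder is negligible near the center. There the dynamics is a closed problem that does not see the velocity. Theorem \ref{th2} follows by integrating \eqref{key0}. For Theorem \ref{th3} we extract from \eqref{key0} a logistic inequality, which bounds $R$ from below, and a Chebyshev-type inequality, which bounds it from above.

The velocity moment estimate and the use of Hardy's inequality in Section 4 are adapted from \cite{LL}, where they rest on the full BD entropy. Here only the negative part of the density gradient is controlled. One-sided bounds for $w$ were used for classical solutions in \cite{HM}.

Section 2 collects preliminary facts. Sections 3 and 4 contain the uniform estimates. In Section 5 we pass to the limit and prove \eqref{key0}. Theorems \ref{th1} and \ref{th2} are proved in Section 6, and Theorem \ref{th3} in Section 7. The approximate data are constructed in Section 8.

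\section{Preliminaries}

The only result on \eqref{ns} that we quote is the following; see \cite[Theorem 1.1 and Remark 1.3]{HM}, and also \cite[Theorem 1.3]{LL}.

\begin{lemma}\label{classical}
Assume \eqref{range}. Let $\rho_0(r)>0$ be smooth on $[0,1]$ and constant near $0$ and near $1$, and let $u_0\in C_c^\infty(0,1)$. Then \eqref{ns}--\eqref{data} has a global radial classical solution in $C([0,\infty);H^3(\Omega))$. Its density is bounded above and away from zero.
\end{lemma}

We use two elementary inequalities. The first is Chebyshev's: if $F_1,F_2$ are nondecreasing on an interval carrying a probability measure $\pi$, then
\begin{equation}\label{cheb}
\int F_1F_2\,d\pi\ge\int F_1\,d\pi\int F_2\,d\pi .
\end{equation}
The second is a one-sided Hardy inequality: if $F\ge0$ is Lipschitz on $[0,1]$ and $F(1)=0$, then
\begin{equation}\label{hardy}
\int_0^1F^2dr\le4\int_0^1r^2\big[(F')^-\big]^2dr .
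\end{equation}
This follows from $\int F^2=-2\int rFF'\le2\int rF(F')^-$.

\section{Approximate solutions and basic a priori estimates}

In Section 8 we construct data $(\rho_{0,n},u_{0,n})$ as in Lemma \ref{classical} such that
\begin{equation}\label{app}
\begin{gathered}
\sup\rho_{0,n}\text{ and the quantities in \eqref{H} are bounded uniformly in }n,\\
\rho_{0,n}^\alpha\to\rho_0^\alpha\ \text{ in }W^{1,1}(\Omega),\qquad \rho_{0,n}u_{0,n}\to\rho_0u_0\ \text{ in }L^1(\Omega).
\end{gathered}
\end{equation}
In this section and the next, $(\rho,u\,x/r)$ is the corresponding classical solution and we drop the index $n$. All constants are independent of $n$ and of time.

Let $m(r,t)=\int_0^r\rho s^{N-1}ds$. We write $dm=\rho r^{N-1}dr$, $\|\cdot\|_s$ for the norm of $L^s(dm)$, and $D_t=\partial_t+u\partial_r$. The initial profile $z_0$ is regarded as a function of $m$, so that $D_tz_0=0$. Set
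\[
z=\rho^{-1}\partial_r\rho^\alpha,\qquad \kappa=\frac\gamma\alpha\rho^{\gamma-\alpha},\qquad
\mathcal D_s=\int_0^1\rho^\alpha|u|^{s-2}\Big(u_r^2+\frac{u^2}{r^2}\Big)r^{N-1}dr .
\]
The BD identity \cite{BD} says that $w=u+z$ satisfies $\rho D_tw+P_r=0$, that is, $D_tw=-\kappa(w-u)$. Define $E$ and $v$ by
\[
D_tE=-\kappa E,\quad E|_{t=0}=1,\qquad\qquad D_tv=-\kappa(v-u),\quad v|_{t=0}=u_0 .
\]
Then $0<E\le1$ and $w=Ez_0+v$. Hence
\begin{equation}\label{split}
z=Ez_0+g,\qquad g:=v-u,\qquad\qquad z^-\le\zeta:=Ez_0^-+|g| .
\end{equation}

Since $\alpha>1-1/N$, the viscous stress is coercive and the energy identity gives
\begin{equation}\label{energy}
\sup_{t\ge0}\int_0^1(\rho u^2+\rho^\gamma)r^{N-1}dr+\int_0^\infty\mathcal D_2\,dt\le C .
\end{equation}
By convexity, $s|v|^{s-2}v(u-v)\le|u|^s-|v|^s$ for $s\ge2$. Therefore
\begin{equation}\label{vs}
\frac d{dt}\|v\|_s^s+\int\kappa|v|^sdm\le\int\kappa|u|^sdm\le\frac\gamma\alpha\Big(\sup_r\rho^{\gamma+1-2\alpha}r^2\Big)\mathcal D_s .
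\end{equation}

The following one-sided estimate replaces the BD entropy.

\begin{lemma}\label{onesided}
There are constants $C$ and $K\ge1$ such that
\begin{equation}\label{os}
\sup_{t\ge0}\|\zeta\|_2^2+\int_0^\infty\!\!\int\kappa\zeta^2\,dm\,dt+\sup_{r,t}\rho^{\gamma+1-2\alpha}r^2\le C,
\end{equation}
$\rho\le K$ for $r\ge\frac12$, and
\begin{equation}\label{weight}
\rho^{2\alpha-1}\le
\begin{cases}C(1+|\log r|)&\text{if }N=2,\\ C/r&\text{if }N=3.\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
Fix $T$. Let $S$ be the supremum of $\rho^{\gamma+1-2\alpha}r^2$ for $t\le T$, and let $B=1+\sup_{t\le T}\|\zeta\|_2^2$. Along each particle path $\int_0^\infty\kappa E^2dt\le\frac12$. So \eqref{energy} and \eqref{vs} with $s=2$ give
\begin{equation}\label{BS}
B+\int_0^T\!\!\int\kappa\zeta^2dm\,dt\le C(1+S).
\end{equation}
We claim that
\begin{equation}\label{SB}
S\le CB^{\vartheta},\qquad \vartheta=\frac{\gamma+1-2\alpha}{\gamma-1+2\alpha}<1 .
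\end{equation}
Fix $(r,t)$ with $\varrho:=\rho(r,t)\ge1$.

\emph{Case 1: $r\le\frac12$.} We have $\partial_r\rho^{\alpha-1/2}\ge-C\rho^{1/2}\zeta$. Thus, for $s>r$,
\[
\rho^{\alpha-1/2}(s)\ge\varrho^{\alpha-1/2}-C\big(B(s-r)r^{1-N}\big)^{1/2}.
\]
It follows that $\rho\ge c\varrho$ on $[r,r+\ell]$, where $\ell=\min\{r,\,c\varrho^{2\alpha-1}r^{N-1}/B\}$. By \eqref{energy}, $\varrho^\gamma r^{N-1}\ell\le C$. Hence
\[
\varrho^\gamma r^N\le C\qquad\text{or}\qquad\varrho^{\gamma-1+2\alpha}r^{2N-2}\le CB .
\]
Condition \eqref{range} gives both $\gamma+1-2\alpha\le2\gamma/N$ and $(N-1)\vartheta\le1$. So $\varrho^{\gamma+1-2\alpha}r^2\le CB^\vartheta$ in either alternative.

\emph{Case 2: $r\ge\frac12$.} If $\rho>\varrho/2$ on $[r-\frac14,r]$, then $\varrho\le C$ by \eqref{energy}. Otherwise, let $r'$ be the largest point of this interval at which $\rho=\varrho/2$, and let $\Delta$ be the mass of $[r',r]$. By \eqref{energy}, $\Delta\le C\varrho^{1-\gamma}$. By \eqref{split},
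\[
c\varrho^\alpha\le\int_{r'}^r(z_0^++|g|)\,dm\le C+C(B\Delta)^{1/2}.
\]
Thus $\varrho^{\gamma-1+2\alpha}\le CB$. This proves \eqref{SB}.

Combining \eqref{BS} and \eqref{SB} gives \eqref{os}, and with it the bound for $r\ge\frac12$. Finally,
\[
\rho^{\alpha-1/2}(r)\le\rho^{\alpha-1/2}(1)+C\|\zeta\|_2\Big(\int_r^1s^{1-N}ds\Big)^{1/2},
\]
which is \eqref{weight}.
\end{proof}

\section{Time-uniform upper bound for the density}

Write $\hat\rho(t)=\max_r\rho(r,t)$.

\begin{lemma}\label{rhog}
We have $\hat\rho^{\,e}\le C(1+\|g\|_p^p)$, where $e=p\alpha-1$ if $N=2$ and $e=(3\alpha-2)(p-2)$ if $N=3$.
\end{lemma}

\begin{proof}
We may assume $\hat\rho>2K$. Let $r_0$ be a maximum point, and let $r_1>r_0$ be the first point at which $\rho=\hat\rho/2$. By \eqref{weight}, $r_1\le C\hat\rho^{-1}$ if $N=2$, and $r_1\le C\hat\rho^{1-2\alpha}$ if $N=3$. Since $m\le\hat\rho r^N$, \eqref{split} and H\"older's inequality give
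\[
c\hat\rho^{\,\alpha}\le\int z_0^-r^{1-N}dm+\int_{r_0}^{r_1}\rho|g|\,dr
\le I_-\,\hat\rho^{\,1-1/N}+C\|g\|_p\,\hat\rho^{\,1-1/p}r_1^{1-N/p}.
\]
As $\alpha>1-1/N$, the first term on the right is absorbed when $\hat\rho$ is large. Inserting the bound for $r_1$ proves the lemma.
\end{proof}

\begin{lemma}\label{main}
For all $t\ge0$,
\begin{equation}\label{unif}
\hat\rho(t)+\|u(t)\|_p+\|g(t)\|_p+\|z(t)\|_q\le C .
\end{equation}
\end{lemma}

\begin{proof}
Let $\chi$ be a smooth nondecreasing function with $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. Define $\Phi$ by $\Phi(0)=0$ and $\Phi'(u)=\chi(|u|)|u|^{p-2}u$. We test the momentum equation with $\Phi'(u)x/r$.

Where $|u|\ge2$, the viscous term produces
\[
\rho^\alpha|u|^{p-2}\Big[\alpha(p-1)u_r^2-p(N-1)(1-\alpha)u_r\frac ur+(N-1)\big(1-(N-1)(1-\alpha)\big)\frac{u^2}{r^2}\Big].
\]
This form is positive definite by \eqref{pq}. The viscous contribution of the region $|u|\le2$ is at most $C\mathcal D_2$ in absolute value. The pressure term is bounded by
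\[
C\int_{\{|u|>1\}}\rho^\gamma|u|^{p-2}\Big(|u_r|+\frac{|u|}r\Big)r^{N-1}dr .
\]
Young's inequality therefore gives
\begin{equation}\label{up}
\frac d{dt}\int\Phi(u)\,dm+c\mathcal D_p\le C\mathcal D_2+C\int_{\{|u|>1\}}\rho^{2\gamma-\alpha}|u|^{p-2}r^{N-1}dr .
\end{equation}

On $\{|u|>1\}$ we have $|u|^{p-2}\le u^2$. So any part of the last integral on which $\rho^{\gamma-\alpha}r$ is bounded is at most $C\mathcal D_2$. By \eqref{weight}, this covers the whole integral if $N=2$. If $N=3$, it covers the set $\{\rho\le2K\}$.

For $N=3$ the remaining part is at most
\[
\ep\mathcal D_p+C_\ep\int_{\{\rho>2K\}}\rho^{p(\gamma-\alpha)+\alpha}r^pdr .
\]
We use $r\le C\rho^{1-2\alpha}$ together with
\[
p(\gamma-\alpha)+\alpha-p(2\alpha-1)\le(\gamma+\alpha-1)+e,
\]
which is equivalent to $\gamma\le6\alpha-3$. We then apply \eqref{hardy} to $F=(\rho^{(\gamma+\alpha-1)/2}-K^{(\gamma+\alpha-1)/2})^+$. This gives
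\[
\int_{\{\rho>2K\}}\rho^{p(\gamma-\alpha)+\alpha}r^pdr\le C\hat\rho^{\,e}\int_{\{\rho>2K\}}\rho^{\gamma+\alpha-1}dr\le C\hat\rho^{\,e}\int\kappa\zeta^2dm .
\]

By \eqref{vs} and \eqref{os}, $\frac d{dt}\|v\|_p^p\le C\mathcal D_p$. Set $\mathcal Y=\int\Phi(u)\,dm+\eta\|v\|_p^p$ with a small fixed $\eta>0$. Then $\|u\|_p^p+\|g\|_p^p\le C(1+\mathcal Y)$, and Lemma \ref{rhog} yields
\[
\mathcal Y'\le C\mathcal D_2+C(1+\mathcal Y)\int\kappa\zeta^2dm .
\]
Gr\"onwall's inequality, \eqref{energy} and \eqref{os} bound $\mathcal Y$. The bounds for $\hat\rho$ and $z$ now follow from Lemma \ref{rhog} and \eqref{split}.
\end{proof}

\begin{lemma}\label{decay}
We have
\begin{equation}\label{reg}
\|\nabla\rho^\alpha\|_{L^q(\Omega)}\le C,\qquad
\|\partial_t\rho^\alpha\|_{L^1(\Omega)}+\|\partial_tP\|_{L^1(\Omega)}\le C\big(1+\mathcal D_2^{1/2}\big).
\end{equation}
Moreover, if $\langle P\rangle$ denotes the spatial mean of $P$, then
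\begin{equation}\label{Pdec}
\int_0^\infty\|P-\langle P\rangle\|_{L^1(\Omega)}^2dt\le C .
\end{equation}
\end{lemma}

\begin{proof}
We have $\partial_r\rho^\alpha=\rho z$ and $\partial_t\rho^\alpha=-\rho uz-\alpha\rho^\alpha\dv\bu$, and similarly for $P$. So \eqref{reg} follows from \eqref{unif}, because $1/p+1/q<1$. Next,
\[
\int_0^1|P_r|r^{N-1}dr=\int\kappa|z|\,dm\le\int\kappa E|z_0|\,dm+C\Big(\int\kappa\zeta^2dm\Big)^{1/2}.
\]
The first term on the right is bounded, and its time integral is at most $\|z_0\|_1$. Both terms are therefore bounded in $L^2(0,\infty)$. Poincar\'e's inequality gives \eqref{Pdec}.
\end{proof}

\section{Compactness results}

We restore the index $n$ and pass to subsequences without further mention.

\subsection{Passage to the limit}

By \eqref{reg}, the functions $\rho_n^\alpha$ are equicontinuous in $r$ away from $r=0$, and equicontinuous in time with values in $L^1$. Hence
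\begin{equation}\label{rhoconv}
\rho_n\to\rho\quad\text{uniformly on }[\delta,1]\times[0,T]\text{ for all }\delta,T>0 .
\end{equation}
The limit is bounded, and $\nabla\rho_n^\alpha\rightharpoonup\nabla\rho^\alpha$ weakly in $L^q(\Omega\times(0,T))$.

Consider a compact rectangle contained in the open set $\{\rho>0\}\cap((0,1)\times(0,\infty))$. On it, \eqref{energy} bounds $u_n$ in $L^2_tH^1_r$. Thus $\rho_nu_n$ is bounded in $L^2_tW^{1,1}_r$, and the momentum equation bounds its time derivative in $L^1_tW^{-1,1}_r$. By the Aubin--Lions lemma and \eqref{unif}, $u_n\to u$ on the rectangle in $L^s$ for every $s<p$. We set $u=0$ where $\rho=0$.

For fixed $T$, the set on which one of $\rho$, $r$, $1-r$, $t$ is at most $\delta$ has measure at most $C\delta+o(1)$ with respect to $\rho_nr^{N-1}dr\,dt$. Since $p>2$ and $1/p+1/q<1$, H\"older's inequality and \eqref{unif} show that this set contributes arbitrarily little to the integrals of
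\[
\rho_n\bu_n,\qquad\rho_n\bu_n\otimes\bu_n,\qquad\rho_n^\alpha\bu_n,\qquad\bu_n\otimes\nabla\rho_n^\alpha .
\]
So all four converge in distributions to the corresponding expressions in $(\rho,\bu)$. The limit therefore satisfies both equations, with the boundary and initial conditions.

By \eqref{reg} and \eqref{Pdec}, the function $t\mapsto\|P-\langle P\rangle\|_{L^1}$ is uniformly continuous and square integrable. It therefore tends to zero. Conservation of mass then gives $\rho(\cdot,t)\to\bar\rho$ in $L^1$, and \eqref{reg} upgrades this to \eqref{conv}.

\subsection{The Lagrangian identity}

For the limit solution, let $m(r,t)=\int_0^r\rho s^{N-1}ds$. For $0\le m<M$ define
\[
X(m,t)=\inf\{r:\ m(r,t)>m\},\qquad R(t)=X(0,t).
\]
For $0<m<M$ define
\[
h(m,t)=\rho^\alpha(X(m,t),t),\qquad E(m,t)=\exp\Big(-(1+b)\int_0^th^b(m,s)\,ds\Big),\qquad b=\frac\gamma\alpha-1>0 .
\]
A level set of $m(\cdot,t)$ is either a point or an interval of vacuum. Hence
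\begin{equation}\label{EL}
\rho^\alpha(r,t)=h(m(r,t),t)\qquad\text{whenever }0<m(r,t)<M .
\end{equation}
The upper bound for the density gives
\begin{equation}\label{XE}
X\ge cm^{1/N},\qquad e^{-Ct}\le E\le1 .
\end{equation}
Put $\bar h=\bar\rho^{\,\alpha}$. By \eqref{conv} and \eqref{XE},
\begin{equation}\label{hconv}
h(m,t)\to\bar h\quad\text{as }t\to\infty,\text{ for every }m\in(0,M).
\end{equation}

\begin{lemma}\label{key}
For every $t\ge0$, the function $h(\cdot,t)$ is locally absolutely continuous on $(0,M)$, and
\begin{equation}\label{L}
X^{N-1}\partial_mh=Ez_0+g,\qquad\|g(\cdot,t)\|_{L^p(0,M)}\le C .
\end{equation}
\end{lemma}

\begin{proof}
For the approximations this is \eqref{split} together with \eqref{unif}. Fix $m\in(0,M)$ and $t$. By \eqref{rhoconv}, every limit point $r$ of $X_n(m,t)$ satisfies $m(r,t)=m$. Thus $h_n(m,t)\to h(m,t)$ by \eqref{EL}. For fixed $t$, we also have $X_n(m,t)\to X(m,t)$ for all but countably many $m$. Dominated convergence gives $E_n\to E$.

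For $\varphi\in C_c(0,M)$, \eqref{app} gives
\[
\int z_{0,n}\varphi\,dm=\int_0^1(\partial_r\rho_{0,n}^\alpha)\,\varphi(m_{0,n}(r))\,r^{N-1}dr\longrightarrow\int z_0\varphi\,dm .
\]
So $z_{0,n}\rightharpoonup z_0$ weakly in $L^q_{\rm loc}(0,M)$. For the given $t$, choose a subsequence along which $g_n(\cdot,t)$ converges weakly in $L^p$. The functions $X_n^{1-N}$ and $E_n$ are locally bounded and converge almost everywhere. We may therefore pass to the limit in $\partial_mh_n=X_n^{1-N}(E_nz_{0,n}+g_n)$.
\end{proof}

\section{Proofs of Theorems \ref{th1} and \ref{th2}}

By \eqref{XE} and H\"older's inequality,
\[
\int_0^m(Ez_0^-+|g|)X^{1-N}dm'\le\omega(m):=C\int_0^mz_0^-(m')\,m'^{\,1/N-1}dm'+Cm^{1/N-1/p}.
\]
The function $\omega$ does not depend on $t$. It tends to zero as $m\to0$, because $I_-<\infty$ and $p>N$. Integrating \eqref{L}, we obtain
\begin{equation}\label{incr}
\Big|h(m,t)-h(m',t)-\int_{m'}^mEz_0^+X^{1-N}\Big|\le\omega(m),\qquad0<m'<m .
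\end{equation}
Since $h$ is bounded, it follows that $h(0+,t)$ exists. Moreover, \eqref{hconv} and \eqref{incr} give
\begin{equation}\label{hsup}
\limsup_{t\to\infty}\ \sup_mh(m,t)\le\bar h .
\end{equation}

If $R(t)>0$, then $h(0+,t)=0$, since $\rho(\cdot,t)$ is continuous at $R(t)$. In all cases, therefore, $\rho^\alpha(r,t)\to h(0+,t)$ as $r\to0$. We define $\rho(0,t)$ by this limit.

\medskip\noindent\textbf{Proof of Theorem \ref{th2}.}
(i) Suppose $I_+<\infty$. By \eqref{XE} and \eqref{incr}, the oscillation of $h(\cdot,t)$ on $(0,m]$ is at most
\[
\omega(m)+C\int_0^mz_0^+(m')\,m'^{\,1/N-1}dm' .
\]
This tends to zero with $m$, uniformly in $t$. As $m(\delta,t)\le C\delta^N$, we conclude that
\begin{equation}\label{osc}
\sup_{t\ge0}\ \operatorname*{osc}_{r\le\delta}\rho^\alpha(r,t)\to0\qquad\text{as }\delta\to0 .
\end{equation}
Together with \eqref{conv}, this proves uniform convergence to $\bar\rho$.

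(ii) Suppose $I_+=\infty$, and assume that $\rho(0,t)>0$ for some $t$. Then $X(m,t)\le C_tm^{1/N}$ for small $m$. By \eqref{XE}, for small $m_1$,
\[
\int_0^{m_1}Ez_0^+X^{1-N}dm\ge c_t\int_0^{m_1}z_0^+m^{1/N-1}dm=\infty .
\]
This contradicts \eqref{incr} and the boundedness of $h$. \hfill$\square$

\medskip\noindent\textbf{Proof of Theorem \ref{th1}.}
In view of Section 5, it remains to check continuity at the center and the last assertion.

If $I_+<\infty$, continuity follows from \eqref{rhoconv} and \eqref{osc}. If $I_+=\infty$, then $\rho(0,t)=0$, and \eqref{incr} gives
\[
0\le\rho^\alpha(r,t)\le\rho^\alpha(\delta,t)+\omega(C\delta^N)\qquad\text{for }r\le\delta .
\]
Continuity at $(0,t_0)$ follows by first choosing $\delta$ small and then taking $t$ close to $t_0$.

Finally, let $q=2$. Then \eqref{split} and \eqref{os} bound $\sup_t\|z_n\|_2$ and $\int_0^\infty\!\int\kappa_nz_n^2\,dm\,dt$. These are the two BD estimates, and they pass to the limit by lower semicontinuity. \hfill$\square$

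\section{Proof of Theorem \ref{th3}}

Put $d=r-R_0$. By \eqref{edge}, $m_0\asymp d^{k+1}$ and $z_0\asymp d^{k(\alpha-1)-1}$ near $R_0$. Hence, for small $m$,
\begin{equation}\label{beta}
z_0(m)\asymp m^{-\beta},\qquad1-\beta=\frac{k\alpha}{k+1}.
\end{equation}
The restriction on $k$ in \eqref{edge} means $\beta<1-1/p$, so \eqref{H} holds for some admissible $q$. Moreover,
\[
I_+=\infty\iff\beta\ge1/N\iff k\le k_* .
\]
Part (i) therefore follows from Theorem \ref{th2}.

From now on $\beta\ge1/N$, so that $h(0+,t)=0$ for all $t$. We consider only masses small enough for \eqref{beta} to hold. Define
\[
Y(m,t)=\int_0^mEz_0\,dm',\qquad Y_0(m)=Y(m,0)\asymp m^{1-\beta},\qquad G(m)=Cm^{1-1/p}\ge\int_0^m|g|\,dm' .
\]
Since $\beta>1/p$, we have $G=o(Y_0)$ as $m\to0$. The definition of $E$ gives
\begin{equation}\label{Yt}
\partial_tY(m,t)=-(1+b)\int_0^mh^b\,dY,\qquad dY=Ez_0\,dm' .
\end{equation}

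\subsection{Two inequalities at a fixed time}

The function $X$ is nondecreasing in $m$, and $X\ge R$. Integrating \eqref{L}, once directly and once after division by $X^{N-1}$, we find
\begin{equation}\label{two}
X^{N-1}h\ge Y-G,\qquad R^{N-1}h\le Y+G .
\end{equation}
Suppose that $Y>G$ on $(0,m]$. Then $h>0$ there, so
\[
\partial_mX=h^{-1/\alpha}X^{1-N}\le X^{(N-1)(1/\alpha-1)}(Y-G)^{-1/\alpha}.
\]
Put $\nu=N-(N-1)/\alpha$, which is positive. Integration gives the thickness bound
\begin{equation}\label{thick}
X(m,t)^\nu\le R(t)^\nu+\nu\int_0^m(Y-G)^{-1/\alpha}dm' .
\end{equation}

\begin{lemma}\label{static}
For each $\ep\in(0,1)$ there are $m_\ep,c_\ep>0$ with the following property. If $m_1\le m_\ep$ and $E(\cdot,t)\ge\ep$ on $(0,m_1)$, then $R(t)\ge c_\ep m_1^{1/N}$.
\end{lemma}

\begin{proof}
We may assume $R^N<m_1$. If $m_\ep$ is small, then $Y-G\ge c\ep m^{1-1/N}$ on $(0,m_1)$. By \eqref{thick}, $X^\nu\le R^\nu+C_\ep m^{\nu/N}$. Thus $X\le C_\ep m^{1/N}$ for $R^N<m<m_1$. Now \eqref{incr} gives
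\[
C\ge\int_{R^N}^{m_1}Ez_0X^{1-N}dm\ge c_\ep\int_{R^N}^{m_1}\frac{dm}m .
\]
In particular $R>0$, and the claimed bound follows.
\end{proof}

By Lemma \ref{static} and \eqref{XE}, $R$ is bounded below by a positive constant on every bounded time interval. We may therefore define
\[
J(t)=\int_0^tR(s)^{-(N-1)b}ds\ \ge t,\qquad A(t)=(bJ(t))^{-1/b},\qquad H(t)=\frac{A(t)}{R(t)^{N-1}} .
\]
Then $A(t)\to0$ as $t\to\infty$, and
\begin{equation}\label{A}
A'=-H^bA .
\end{equation}

\subsection{Upper bound for the radius}

\begin{lemma}\label{upper}
Let $0<\eta<\bar h/4$, and fix a small $m_*$ with $\omega(m_*)\le\eta$. Put $Y_*(t)=Y(m_*,t)$. For all large $t$,
\begin{equation}\label{Ystar}
(\bar h-2\eta)R^{N-1}\le Y_*,\qquad-\frac{Y_*'}{Y_*}\ge\frac{(\bar h-3\eta)^{1+b}}{\bar h+2\eta}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\tilde h(m)=\int_0^mEz_0X^{1-N}dm'$ and $L=\tilde h(m_*)$. By \eqref{incr}, $|h-\tilde h|\le\eta$ on $(0,m_*]$. By \eqref{hconv}, $|L-\bar h|\le2\eta$ for large $t$. Since $dY=X^{N-1}d\tilde h$, the first inequality follows.

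Both $[(\tilde h-\eta)^+]^b$ and $X^{N-1}$ are nondecreasing in $m$. We apply \eqref{cheb} with the probability measure $d\tilde h/L$ and use \eqref{Yt}:
\[
-Y_*'\ge(1+b)\int_0^{m_*}[(\tilde h-\eta)^+]^bX^{N-1}d\tilde h\ge\frac{(L-\eta)^{1+b}}L\,Y_* .\qedhere
\]
\end{proof}

This proves the upper bound in (ii).

\subsection{The critical case $k=k_*$}

Here $\beta=1/N$. By \eqref{two}, $h\le CR^{1-N}m^{1-1/N}$. Therefore
\[
E(m,t)\ge\exp\big(-Cm^{b(1-1/N)}J(t)\big).
\]
For large $t$, choose $m_1$ so that $m_1^{1-1/N}=A(t)$. Then $E\ge\ep$ on $(0,m_1)$, with $\ep$ independent of $t$. Lemma \ref{static} gives $R^{N-1}\ge cA$, that is, $H\le C$. By \eqref{A}, $A\ge ce^{-Ct}$ for large $t$. This proves the lower bound in (ii) for $k=k_*$.

\subsection{The case $k<k_*$}

Now $\beta>1/N$. We shall prove that
\begin{equation}\label{Hlim}
H(t)\to\bar h\qquad\text{as }t\to\infty .
\end{equation}
Fix a small $\eta>0$. Below, $t$ is large depending on $\eta$, and constants $C$ without a subscript do not depend on $\eta$.

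\emph{Step 1. The logistic inequality.}
By \eqref{two}, $h(m')\le R^{1-N}(Y(m')+G(m))$ for $m'\le m$. Inserting this in \eqref{Yt} gives
\[
\partial_t(Y+G)\ge-R^{-(N-1)b}(Y+G)^{1+b}.
\]
Integration in time yields
\begin{equation}\label{logistic}
Y(m,t)+G(m)\ge\big(Y_0(m)^{-b}+A(t)^{-b}\big)^{-1/b}.
\end{equation}

\emph{Step 2. The edge is thin.}
Choose $K_\eta$ with $(1+K_\eta^{-b})^{-1/b}=1-\eta$, and define $m_1(t)$ by $Y_0(m_1)=K_\eta A(t)$. Then $m_1(t)\to0$. By \eqref{logistic} and $G=o(Y_0)$,
\begin{equation}\label{Ylow}
Y-G\ge(1-2\eta)\frac{Y_0}{K_\eta}\quad\text{and}\quad G\le\eta Y\qquad\text{on }(0,m_1].
\end{equation}
In particular, $Y-G\ge(1-2\eta)A$ at $m_1$. As $h$ is bounded, \eqref{two} gives $X(m_1)^{N-1}\ge cA$, that is,
\[
X(m_1)^\nu\ge cA^{N/(N-1)-1/\alpha}.
\]
On the other hand, $(1-\beta)/\alpha=k/(k+1)<1$. So \eqref{thick} and \eqref{Ylow} give
\[
X(m_1)^\nu-R^\nu\le C_\eta m_1A^{-1/\alpha}\le C_\eta A^{1/(1-\beta)-1/\alpha}.
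\]
Since $\beta>1/N$, we have $1/(1-\beta)>N/(N-1)$. Consequently
\begin{equation}\label{thin}
X(m_1(t),t)/R(t)\to1 .
\end{equation}
From \eqref{two}, \eqref{Ylow} and \eqref{thin} we obtain
\begin{equation}\label{hlow}
h\ge(1-C\eta)H\,\frac YA\ \text{ on }(0,m_1],\qquad h(m_1)\ge(1-C\eta)H .
\end{equation}
By \eqref{hsup}, and since $\eta$ is arbitrary,
\begin{equation}\label{Hsup}
\limsup_{t\to\infty}H\le\bar h .
\end{equation}

\emph{Step 3. The lower bound for $H$.}
Let $m_*$ and $Y_*$ be as in Lemma \ref{upper}, and put $\Xi=Y_*/A$. By \eqref{incr}, $h\ge h(m_1)-\eta$ on $[m_1,m_*]$. Together with \eqref{hlow} and \eqref{Hsup}, this gives
\[
h\ge H\min\{Y/A,1\}-C\eta\qquad\text{on }(0,m_*].
\]
We insert this in \eqref{Yt} and use $Y$ as the variable of integration. Whenever $\Xi\ge1$, we find
\[
-Y_*'\ge H^b\big(Y_*+b(Y_*-A)\big)-\sigma(\eta)Y_* ,
\]
where $\sigma(\eta)$ denotes a quantity that tends to zero with $\eta$. Combining this with \eqref{Ystar} and \eqref{A}, we obtain for $\Xi\ge1$
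\[
(\log\Xi)'\le\min\Big\{H^b-\bar h^b,\ -bH^b\Big(1-\frac1\Xi\Big)\Big\}+\sigma(\eta).
\]

Let $\ep\in(0,1)$ and suppose $\Xi\ge1+\ep$. We use the first entry of the minimum if $H^b\le\bar h^b/2$, and the second otherwise. In both cases the minimum is at most $-c\ep$. For $\eta$ small depending on $\ep$, it follows that $\limsup_{t\to\infty}\Xi\le1+\ep$. The first inequality in \eqref{Ystar} now gives
\[
\liminf_{t\to\infty}H=\liminf_{t\to\infty}\frac{Y_*}{\Xi R^{N-1}}\ge\frac{\bar h-2\eta}{1+\ep}.
\]
Letting $\eta\to0$ and then $\ep\to0$, and recalling \eqref{Hsup}, we obtain \eqref{Hlim}.

\emph{Step 4. Conclusion.}
By \eqref{A} and \eqref{Hlim},
\[
\frac{A'}A\to-\bar h^b=-(N-1)\Lambda,\qquad\frac{R^{N-1}}A\to\frac1{\bar h}.
\]
This proves \eqref{rate}, and also the lower bound in (ii).

For \eqref{profile}, let $r\ge(1+\ep)R(t)$. By \eqref{thin}, $r\ge X(m_1,t)$ for large $t$. If $m(r,t)\le m_*$, then \eqref{EL}, \eqref{incr}, \eqref{hlow} and \eqref{Hlim} give $\rho^\alpha(r,t)\ge\bar h-C\eta$. The matching upper bound is \eqref{hsup}. If $m(r,t)>m_*$, then $r\ge cm_*^{1/N}$ and \eqref{conv} applies. Since $\eta$ is arbitrary, the proof of Theorem \ref{th3} is complete. \hfill$\square$

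\section{Appendix: Construction of the approximate initial data}

Let $h_0=\rho_0^\alpha$. Since $m_0(r)\le Cr^N$, we have $\int_0^1(h_0')^-dr\le CI_-$. As $h_0$ is bounded, it follows that $h_0'\in L^1(0,1)$.

First set
\[
h^n=\max\{h_0,1/n\},\qquad u^n=u_0\mathbf 1_{\{h_0>1/n\}} .
\]
Then $(h^n)'=h_0'\mathbf 1_{\{h_0>1/n\}}$. The density is unchanged wherever $(h^n)'$ or $u^n$ is nonzero, and the enclosed mass does not decrease. Hence none of the quantities in \eqref{H} increases. The convergences in \eqref{app} hold for these truncated data by dominated convergence.

Now fix $n$. We make three approximations:
\begin{itemize}
\item $[(h^n)']^+$ by nonnegative functions in $C_c^\infty(0,1)$, in $L^1(dr)\cap L^q(r^{N-1}dr)$;
\item $[(h^n)']^-$ by nonnegative functions in $C_c^\infty(0,1)$, in $L^1(dr)\cap L^2(r^{N-1}dr)$;
\item $u^n$ by functions in $C_c^\infty(0,1)$, in $L^p(r^{N-1}dr)$.
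\end{itemize}
We integrate the difference of the first two approximations from $r=1$, with initial value $h^n(1)$. The resulting smooth functions are constant near $0$ and near $1$. They converge uniformly to $h^n\ge1/n$, so they are eventually positive.

For fixed $n$, the weights in \eqref{I} and \eqref{H} are bounded and converge pointwise. A sufficiently accurate approximation therefore increases the quantities in \eqref{H} by at most $1$. This gives data satisfying \eqref{app}.

\end{document}
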